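\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\w}{\omega}\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}\newcommand{\svp}{{*\varphi}}
\newcommand{\psp}{\psi_+}\newcommand{\psm}{\psi_-}
\newcommand{\we}{\wedge}\newcommand{\op}{\oplus}\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}\newcommand{\lra}{\longleftrightarrow}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vol}{\mathrm{vol}}\DeclareMathOperator{\tr}{tr}
\newcommand{\Pa}{[\La^{1,1}_0]}\newcommand{\Pb}{[\![\La^{2,1}_0]\!]}
\newcounter{st}[section]
\renewcommand{\thest}{\arabic{section}.\arabic{st}}
\newcommand{\nbf}[1]{\bigbreak\refstepcounter{st}\noindent
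  \textbf{\thest\ #1}\ }
\newcommand{\nit}[1]{\medbreak\noindent\textit{#1.}}
\newcommand{\qed}{\hfill$\square$\medbreak}

\title{\bf From $SU(3)$ torsion to $G_2$ torsion by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Chiossi and Salamon that
expresses the $G_2$ torsion of a product or circle bundle in terms of the
$SU(3)$ torsion of its base. The two large components are found by five
substitutions, and two scalar entries in the original statement for circle
bundles are corrected.
\end{abstract}

\section*{Introduction}

Consider a Riemannian $n$-manifold whose structure group has been reduced to
$G\subset SO(n)$. In an adapted coframe, the Levi-Civita connection is a
1-form with values in $\so(n)=\g\op\g^\perp$, and its $\g^\perp$-part is the
intrinsic torsion $\tau$. Every form $\gamma$ fixed by $G$ therefore satisfies
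\begin{equation}\label{tau}
\nabla_Y\gamma=\tau(Y)\cdot\gamma
\end{equation}
for all tangent vectors $Y$. We write $\tau_1$ for $\tau$ when $G=SU(3)$ and
$n=6$, and $\tau_2$ when $G=G_2$ and $n=7$.

An $SU(3)$-structure on $M$ induces a $G_2$-structure $\vp$ on any circle
bundle with connection over $M$. The main result of Chiossi and Salamon
\cite[Theorem~5.1]{CS} lists the four components $X_1,\dots,X_4$ of $\tau_2$
in terms of $\tau_1$ and the curvature. The case of zero curvature is their
Theorem~3.1, on products, and both rest on their Theorem~1.1, which recovers
$\tau_1$ from exterior derivatives. This note proves all three.

The work lies in $X_2$ and $X_3$, which belong to spaces of dimension 14 and
27. The argument in \cite{CS} starts from the classifications of
Gray--Hervella \cite{GH} and Fern\'andez--Gray \cite{FG}. It branches the
$G_2$-modules under $SU(3)$, finds representatives of the repeated summands,
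and fixes the coefficients by test cases. Kaste et al.\ \cite{KMPT} later
derived the relations by means of projectors. S\'a Earp and Stein
\cite[\S3]{SS} obtained closed expressions for Bryant's torsion forms
\cite{Bry2}, starting from known projection formulae and computing Hodge
duals. Both papers allow fibres of variable length. The product case can also
be approached through the hypersurface formulae of Mart\'\i n Cabrera
\cite{Cab2}, or through spinors \cite{ACFH}.

The simplification here is to treat the two large modules as quotients, so
that nothing has to be projected onto them. Indeed, $X_3$ is $d\vp$ modulo
multiples of $\vp$ and $\svp$, and $X_2$ is $d\svp$ modulo multiples of
$\svp$. On a circle bundle these relations become five substitution rules,
and applying them once produces all six entries of $X_2$ and $X_3$. Wedge
products give $X_1$ and $X_4$. There is no need for branching tables, test
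cases, or the Hodge duals of $d\vp$ and $d\svp$.

Neither classification is assumed. Apart from the type and Lefschetz
decompositions of forms on $\mathbb C^3$, we use only the following
description of $G_2$ \cite[\S2]{Bry1}: the stabilizer in $GL(7,\R)$ of the
3-form \eqref{vp} is a simple 14-dimensional subgroup of $SO(7)$ acting
transitively on $S^6$.

The first two sections contain the linear algebra, much of which is familiar.
The description of $\tau_2$ by a matrix appears in \cite{Cab1,Bry2,Kar}, and
our use of the action of matrices on forms follows \cite{Kar,DGK}. The
equations $d\svp=\theta\we\svp$ and $d\vp=f\,\svp+\theta\we\vp$ are the
classical criteria for $X_2=0$ and $X_3=0$ \cite{FG,Cab1}. What we add is the
use of the corresponding remainders, in a normal form adapted to the
fibration, to compute these components.

Section~3 deduces the description of $\tau_1$, and the last section proves the
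main theorem. Two scalar entries of \cite[Theorem~5.1]{CS} are incorrect as
printed, as we show by an example. The corrected entries agree with the
formulae of \cite{SS}, and the product case is unaffected.

\section{Forms in six dimensions}

Vectors and 1-forms are identified by the metric. The monomials
$e^{ij\cdots}=e^i\we e^j\we\cdots$ in an orthonormal basis have unit norm. A
matrix $A$ acts on forms as the derivation
\[A\cdot\gamma=\sum A_{ij}\,e^i\we(e^j\ip\gamma),\]
and a skew matrix $a$ is identified with the 2-form $\frac12\sum a_{ij}e^{ij}$.

On $T=\R^6$, the group $SU(3)$ fixes $\w=e^{12}+e^{34}+e^{56}$ and
$\Psi=(e^1+ie^2)\we(e^3+ie^4)\we(e^5+ie^6)$. The real and imaginary parts of
$\Psi$ are
\[\psp=e^{135}-e^{146}-e^{236}-e^{245},\qquad
  \psm=e^{136}+e^{145}+e^{235}-e^{246},\]
so that $\w\we\psi_\pm=0$ and $\psp\we\psm=\frac23\w^3$. Put $Jv=v\ip\w$. For
all $v\in T$,
\begin{equation}\label{six}
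v\ip\psp=Jv\ip\psm,\qquad (v\ip\psm)\we\w=-v\we\psp,\qquad
(v\ip\psm)\we\psm=v\we\w^2.
\end{equation}
As $SU(3)$ is transitive on $S^5$, it suffices to check this for $v=e^1$, when
$Jv=e^2$, $v\ip\psp=e^{35}-e^{46}$ and $v\ip\psm=e^{36}+e^{45}$.

Let $\Pa$ and $\Pb$ denote the spaces of real primitive forms of types $(1,1)$
and $(2,1)+(1,2)$. They have dimensions 8 and 12. The type and Lefschetz
decompositions read
\begin{equation}\label{types}
\begin{aligned}
\La^2T&=\R\w\op\Pa\op(T\ip\psm),\\
\La^3T&=\R\psp\op\R\psm\op\Pb\op(T\we\w),\\
\La^4T&=\R\w^2\op(\Pa\we\w)\op(T\we\psp),\\
\La^5T&=T\we\w^2.
\end{aligned}
\end{equation}
Each summand is parametrized injectively, and $T\we\psp=T\we\psm$ consists of
the real forms of type $(3,1)+(1,3)$.

Now let $M$ carry an $SU(3)$-structure. The form $d\Psi$ has type
$(2,2)+(3,1)$, and its $(3,1)$-part is $\Psi\we W_5$ for a unique real 1-form
$W_5$. Thus
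\begin{equation}\label{W}
\begin{aligned}
d\psi_\pm&=W_1^\pm\w^2+W_2^\pm\we\w-W_5\we\psi_\pm,\\
d\w&=\tfrac32(W_1^+\psm-W_1^-\psp)+W_3+W_4\we\w,
\end{aligned}
\end{equation}
where at each point $W_1^\pm\in\R$, $W_2^\pm\in\Pa$, $W_3\in\Pb$ and
$W_4,W_5\in T$. The coefficients of $\psi_\pm$ in $d\w$ come from
differentiating $\w\we\psi_\pm=0$, which gives
$\psi_\pm\we d\w=\w\we d\psi_\pm=W_1^\pm\w^3$. We take \eqref{W} as the
definition of the $W_i$; the normalizations are those of \cite[\S1]{CS}.

\section{Forms in seven dimensions}

Let $\T=T\op\R\al$, where $\al=e^7$, and let $\vol=\frac16\w^3\we\al$. The
forms fixed by $G_2$ are
\begin{equation}\label{vp}
\vp=\w\we\al+\psp,\qquad \svp=\psm\we\al+\tfrac12\w^2.
\end{equation}
Every $v\in\T$ satisfies $|v\ip\vp|^2=3|v|^2$, $|v\ip\svp|^2=4|v|^2$ and
\begin{equation}\label{seven}
(v\ip\vp)\cdot\vp=3\,v\ip\svp,\qquad (v\ip\vp)\cdot\svp=-3\,v\we\vp,\qquad
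(v\ip\vp)\we\vp=2\,v\we\svp.
\end{equation}
By transitivity we may take $v=\al$. Then $v\ip\vp=\w$ and $v\ip\svp=-\psm$,
and the identities follow from $\w\cdot\w=0$, $\w\cdot\al=0$,
$\w\cdot\Psi=3i\Psi$ and $\w\we\psp=0$.

The orthogonal projection of the 7-dimensional module $\T\ip\vp$ to $\g_2$ is
a proper ideal, hence zero. So $\g_2^\perp=\T\ip\vp$, and $\tau_2$ amounts to
a matrix $A$, defined by
\[\tau_2(e^i)=\tfrac13\sum_jA_{ij}\,e^j\ip\vp.\]
The components $X_1,\dots,X_4$ of $\tau_2$ are those of $A$ in
\[\cX_1=\R I,\qquad \cX_2=\g_2,\qquad \cX_3=S^2_0\T,\qquad \cX_4=\T\ip\vp,\]
where $S^2_0\T$ is the space of trace-free symmetric matrices. Let $a=X_2+X_4$
be the skew part of $A$. Since $d=\sum e^i\we\nabla_{e^i}$, equations
\eqref{tau} and \eqref{seven} give
\begin{equation}\label{dA}
d\vp=A\cdot\svp,\qquad d\svp=-2\,a\we\vp.
\end{equation}

\nbf{Lemma}\label{lem} (i) The map $A\mapsto A\cdot\svp$ has kernel $\g_2$ and
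image $\La^4\T$.

\noindent(ii) The map $a\mapsto a\we\vp$ is an isomorphism
$\La^2\T\to\La^5\T$.

\nit{Proof} (i) Apply the derivation $A$ to
$\gamma\we\svp=\langle\gamma,\vp\rangle\vol$, where $\gamma$ is any 3-form.
The adjoint of $A$ is $A^\top$ and $A\cdot\vol=(\tr A)\vol$, so
\[A\cdot\svp=*(B\cdot\vp),\qquad B=\tfrac13(\tr A)I-A^\top.\]
If this vanishes then $B\in\g_2$. Hence $0=\tr B=\frac43\tr A$, and
$A=-B^\top=B\in\g_2$. Conversely, $\g_2$ annihilates $\svp$. The image has
dimension $49-14=35=\dim\La^4\T$.

(ii) Write $a=b+u\we\al$ with $b\in\La^2T$ and $u\in T$. If $a\we\vp=0$ then
$b\we\psp=0$ and $b\we\w=u\we\psp$. The first equation says that $b$ has type
$(1,1)$. The two sides of the second then have different types, so $b=0$ and
$u=0$. Both spaces have dimension 21.\qed

We write $X\lra Y$ if there is a fixed $SU(3)$-equivariant linear isomorphism,
from the space in which $X$ takes values onto that in which $Y$ does, that
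sends $X$ to $Y$ at every point of every structure under consideration. Set
\[\cI^4=\R\,\svp+\T\we\vp,\qquad \cI^5=\T\we\svp.\]

\nbf{Proposition}\label{prop} For any $G_2$-structure,
\[\begin{array}{rcl}
X_1&\lra&\vp\we d\vp,\\
X_2&\lra&d\svp\bmod\cI^5,\\
X_3&\lra&d\vp\bmod\cI^4,\\
X_4&\lra&\bigl(v\mapsto(v\ip\vp)\we d\svp\bigr).
\end{array}\]

\nit{Proof} By \eqref{seven} and $I\cdot\svp=4\,\svp$, the first map of the
lemma takes $\cX_1\op\cX_4$ onto $\cI^4$, and the second takes $\cX_4$ onto
$\cI^5$. They therefore induce isomorphisms $\cX_3\to\La^4\T/\cI^4$ and
$\cX_2\to\La^5\T/\cI^5$, and \eqref{dA} gives the middle rows. For the outer
rows, write $X_4=u\ip\vp$. Then
\[\begin{aligned}
\vp\we d\vp&=\sum A_{ij}\langle e^j\ip\svp,\,e^i\ip\svp\rangle\vol
            =4(\tr A)\vol,\\
(v\ip\vp)\we d\svp&=-4\,v\we a\we\svp=-4\langle a,v\ip\vp\rangle\vol
            =-12\langle u,v\rangle\vol,
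\end{aligned}\]
as required.\qed

To compute in the two quotients, expand $\svp$, $\al\we\vp$, $\theta\we\vp$,
$\al\we\svp$ and $\theta\we\svp$ by \eqref{vp}, where $\theta\in T$. This
gives the five rules
\begin{align}
\psm\we\al\equiv-\tfrac12\w^2,\qquad \psp\we\al\equiv0,\qquad
\theta\we\psp&\equiv-\theta\we\w\we\al &&\pmod{\cI^4},\label{r4}\\
\w^2\we\al\equiv0,\qquad
\theta\we\psm\we\al&\equiv-\tfrac12\theta\we\w^2 &&\pmod{\cI^5}.\label{r5}
\end{align}
Decompose $\La^k\T=\La^kT\op(\La^{k-1}T\we\al)$ by \eqref{types}, and use the
rules to remove the summands on their left-hand sides. The remaining summands
map onto the quotients, and their dimensions add up to $27=\dim\cX_3$ and
$14=\dim\cX_2$. Hence
\begin{equation}\label{normal}
\begin{aligned}
\La^4\T/\cI^4&\cong\R\w^2\op(\Pa\we\w)\op(\Pb\we\al)\op(T\we\w\we\al),\\
\La^5\T/\cI^5&\cong(\Pa\we\w\we\al)\op(T\we\w^2)
\end{aligned}
\end{equation}
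as $SU(3)$-modules.

\section{Riemannian products}

Before using the $W_i$, we check that they carry exactly the information in
$\tau_1$. This is \cite[Theorem~1.1]{CS}, and it follows by passing to
$M\times\R$.

\nbf{Theorem}\label{su3} For any $SU(3)$-structure,
$\tau_1\lra(W_1^\pm,W_2^\pm,W_3,W_4,W_5)$, where
\[\begin{array}{rclcrcl}
W_1^\pm&\lra&(d\w)^{3,0},&\quad&W_4&\lra&\w\we d\w,\\
W_2^\pm&\lra&(d\psi_\pm)^{2,2}_0,&&W_5&\lra&(d\psp)^{3,1}\ \lra\
(d\psm)^{3,1}.\\
W_3&\lra&(d\w)^{2,1}_0,
\end{array}\]
Here $\pm$ indicates a pair, and $(\ )^{2,2}_0$ is the component in
$\Pa\we\w$.

\nit{Proof} The five displayed correspondences are read from \eqref{W}. Any
$\tau\in T\ot\su(3)^\perp$ occurs as a value of $\tau_1$: rotate the standard
coframe of $\R^6$ by $\exp\sum x^i\tau(e^i)$ and evaluate at the origin. So
\eqref{tau} and \eqref{W} define an equivariant linear map
$\tau_1\mapsto(W_i)$ between spaces of dimensions $6\cdot7$ and
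$2+16+12+6+6$. These are equal, and it suffices to prove injectivity.

Suppose that all the $W_i$ vanish at a point, and give $M\times\R$ the
structure \eqref{vp} with $\al=dt$. Above that point $d\vp$ and $d\svp$
vanish, so $\tau_2=0$ by Proposition~\ref{prop}. For $Y$ tangent to $M$ we get
\[0=\nabla_Y\vp=\nabla_Y\w\we\al+\nabla_Y\psp.\]
Thus $\tau_1(Y)$ annihilates $\w$ and $\psp$, and lies in
$\su(3)\cap\su(3)^\perp=0$.\qed

\nit{Remark} The labels match the customary ones. The spaces
$\cW_1,\cW_2,\cW_3$ and $\cW_4\op\cW_5$ of \cite{GH,CS} are the isotypic
summands of $T\ot\su(3)^\perp$, which any equivariant isomorphism respects.
Since $\w\cdot\w=0$, the form $W_4$ vanishes on $\cW_5=T\ot\w$, so it measures
the component in $\cW_4$. The form $W_5$ is the second coordinate on
$\cW_4\op\cW_5$, as in \cite[Definition~1.2]{CS}.

\section{Circle bundles}

Let $\M\to M$ be a circle bundle over a manifold with an $SU(3)$-structure,
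with connection form $\al$ and curvature $\rho=d\al$. Suppressing pullbacks,
we give $\M$ the $G_2$-structure \eqref{vp}. The discussion is local, so it
includes the product of $M$ with an interval, for which $\rho=0$. By
\eqref{types},
\[\rho=\rho_0\w+\rho_1+\rho_2\ip\psm,\qquad
\rho_0\in\R,\quad\rho_1\in\Pa,\quad\rho_2\in T.\]
This fixes the identification of the last component with a 1-form, which is
left implicit in \cite{CS}.

\nbf{Theorem}\label{main} The intrinsic torsion of $\M$ satisfies
\[\begin{array}{rcl}
X_1&\lra&2W_1^++\rho_0,\\
X_2&\lra&(W_2^-,\ \ 2W_4+W_5-2\rho_2),\\
X_3&\lra&(W_1^++4\rho_0,\ \ W_2^++\rho_1,\ \ W_3,\ \ W_4+W_5+\rho_2),\\
X_4&\lra&(W_4-W_5-\rho_2,\ \ W_1^-).
\end{array}\]

\nit{Proof} Differentiating \eqref{vp} gives $d\vp=d\w\we\al+d\psp+\w\we\rho$
and $d\svp=d\psm\we\al+\w\we d\w-\psm\we\rho$. By \eqref{six} and \eqref{W},
\begin{align}
d\vp={}&\bigl(\tfrac32W_1^+\psm-\tfrac32W_1^-\psp+W_3+W_4\we\w\bigr)\we\al
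\notag\\
&+(W_1^++\rho_0)\w^2+(W_2^++\rho_1)\we\w-(W_5+\rho_2)\we\psp,\label{d3}\\
d\svp={}&\bigl(W_1^-\w^2+W_2^-\we\w-W_5\we\psm\bigr)\we\al
+(W_4-\rho_2)\we\w^2.\label{d4}
\end{align}
The rules \eqref{r4} and \eqref{r5} turn these into
\[\begin{aligned}
d\vp&\equiv\tfrac14(W_1^++4\rho_0)\w^2+(W_2^++\rho_1)\we\w+W_3\we\al
+(W_4+W_5+\rho_2)\we\w\we\al,\\
d\svp&\equiv W_2^-\we\w\we\al+\tfrac12(2W_4+W_5-2\rho_2)\we\w^2.
\end{aligned}\]
Both are in the normal form \eqref{normal}, so Proposition~\ref{prop} gives
$X_3$ and $X_2$.

For $v\in T$ we have $v\ip\vp=Jv\we\al+Jv\ip\psm$, and the last term has zero
wedge product with forms of type $(2,2)$ on $T$. So \eqref{six}, \eqref{d3}
and \eqref{d4} yield
\[\begin{aligned}
\vp\we d\vp&=(2W_1^++\rho_0)\,\w^3\we\al,\\
(\al\ip\vp)\we d\svp&=W_1^-\,\w^3\we\al,\\
(v\ip\vp)\we d\svp&=(W_4-W_5-\rho_2)\we Jv\we\w^2\we\al
=2\langle W_4-W_5-\rho_2,\,v\rangle\vol.
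\end{aligned}\]
The same proposition now gives $X_1$ and $X_4$.\qed

Setting $\rho=0$ gives \cite[Theorem~3.1]{CS}. For general $\rho$, the list is
that of \cite[Theorem~5.1]{CS}, except that the scalar entries of $X_1$ and
$X_3$ are printed there as $W_1^++\rho_0$ and $3W_1^+-4\rho_0$. A direct
calculation shows that both must be changed.

\nit{Example} Fix $c\in\R$. On $\R^6\times S^1$, take
\[e^i=dx^i\quad(i\le5),\qquad e^6=dx^6-x^1dx^4,\qquad \al=dt+c\,x^1dx^2.\]
Then $d\w=e^{145}$, $d\psp=e^{1234}$ and $\rho=c\,e^{12}$. Hence
$W_1^+=\frac16$, $\rho_0=\frac c3$ and
\[d\vp=e^{1457}+(1+c)e^{1234}+c\,e^{1256}.\]
Since $\vp\we d\vp=2(1+c)\vol$, the component $X_1$ vanishes for $c=-1$,
although $W_1^++\rho_0=-\frac16$ there. The $SU(3)$-invariant part of $d\vp$
is $\frac14\psm\we\al+\frac16(1+2c)\w^2$. For $c=-\frac18$ this equals
$\frac14\svp$, so the scalar part of $X_3$ vanishes, although
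$3W_1^+-4\rho_0=\frac23$.\medbreak

The application to holonomy in \cite[Corollary~5.3]{CS} remains valid. The two
combinations of $W_1^+,\rho_0$ in Theorem~\ref{main} are linearly independent,
and so are the three combinations of $W_4,W_5,\rho_2$. Equating every entry to
zero therefore gives

\nbf{Corollary} The form $\vp$ on $\M$ is parallel if and only if all
components of $\tau_1$ other than $W_2^+$ vanish and $\rho=-W_2^+$.

\nit{Remark} Fibres of variable length need no further calculation. If $\al$
is $e^f$ times a connection form, where $f$ is a function on $M$, then
$d\al=df\we\al+\rho$ for a 2-form $\rho$ on $M$. The new term replaces $W_4$
by $W_4+df$ in \eqref{d3}, and $W_5$ by $W_5-df$ in \eqref{d4}. Thus
Theorem~\ref{main} holds with the first replacement made in $X_3$, and the
second in $X_2$ and $X_4$. The resulting combinations are those found in
\cite[\S3]{SS}.

\end{document}
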